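# Large-Sample Theory for Bayesian Causal Inference with Bipartite Record Linkage

Claude

*Autonomous unpublished manuscript*

## Abstract

When treatments and covariates are held in one file and outcomes in another, with no unique identifier to connect them, a joint Bayesian model can link records and estimate causal effects at the same time. We ask whether the resulting inferences are valid when linkage errors persist in large samples. For partially overlapping files and a correctly specified model, we prove local asymptotic normality and a Bernstein–von Mises theorem, in regimes where a positive fraction of the links cannot be recovered. Credible intervals for causal effects have asymptotically nominal coverage, and no regular estimator of the parameters, two-stage or otherwise, improves on the posterior median. The theorem covers the Fellegi–Sunter model with unknown agreement probabilities. It also covers dependent comparisons computed from record-level identifiers with a known law. Finally, we determine the nonparametric minimax risk for the average treatment effect, up to constants, for every sample size and every law of the linking variables. The risk is the reciprocal of an explicit effective sample size, which can diverge even when no individual link can be identified.

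## 1 Introduction

Many causal studies depend on a merge. A training program records who enrolled, while earnings sit in a tax register. A trial records who was treated, while later admissions sit in a hospital database. If the files share only names, dates and addresses, some links will be wrong, and treating them as correct biases the analysis (Neter et al., 1965).

Guha, Reiter and Mercatanti (2020) address this problem with a hierarchical model for the links and the outcomes together. They show that including the outcome model moves the expected log likelihood ratio of a record pair in the right direction, and they report gains in simulations. This leaves open what an analyst most needs to know. Do the credible intervals cover the causal effect? Could another method be more precise? How good must the linking variables be before the effect can be estimated at all? Standard theory does not answer these questions, because the data form a single dependent observation whose likelihood is a sum over all matchings.

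In this article, we answer all three. Let $n$ be the scale of the file sizes, and let $L$ be the likelihood ratio of the linking variables for a link against a non-link. Define
$$N=n\,E\Big(\frac{L}{L+n}\Big),$$
where the expectation is taken for a true link. We show that the minimax mean squared error for the average treatment effect is of exact order $1/N$ (Theorem 3.1). Thus, root-$n$ estimation without a parametric model is possible exactly when $N$ is of order $n$. Throughout that regime, we show that the posterior of a regular parametric joint model is asymptotically normal, calibrated and efficient (Theorem 5.2). Calibration extends to the average treatment effect for the linked cases, which itself depends on the unknown links (Corollary 5.3). The main tool is a central limit theorem for the posterior distribution of the matching. It holds for every law of the linking variables (Theorem 4.2).

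Joint Bayesian models for linkage and analysis also appear in Tancredi and Liseo (2011), Gutman et al. (2013) and Steorts et al. (2018). To our knowledge, no Bernstein–von Mises theorem has been proved for such a model when linkage errors persist. Frequentist corrections include those of Lahiri and Larsen (2005) and, for causal effects, Wortman and Reiter (2018) and Slawski (2025). Robach et al. (2026) study selection in causal record linkage and leave uncertainty quantification open. Ferman and Finamor (2026) obtain design-based inference by summing outcomes over candidate records, with asymptotics for bounded candidate sets. Our minimax estimator shares this idea of using all candidates, and the lower bound identifies weights that are rate optimal.

Related theory treats samples with no linking variables (DeGroot and Goel, 1980; Bai and Hsing, 2005; Jiao et al., 2025) and unknown associations observed over many time steps (Houssineau et al., 2017). Fan et al. (2026) study posterior link probabilities for one-dimensional identifiers with known parameters. Given the parameters, our posterior is a monomer–dimer model (Heilmann and Lieb, 1972). Comparing two matchings along alternating paths is a classical device for that model (van den Berg, 1999), and Lam and Sen (2022) prove central limit theorems for it on bounded degree graphs with independent weights. Here the degrees are unbounded, and the weights can be dependent and heavy tailed. Passing from complete to incomplete data through a conditional normal limit is in the spirit of Le Cam and Yang (1988).

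Section 2 sets out the model, and Section 3 gives the minimax rate. Section 4 studies the posterior distribution of the links. Section 5 studies that of the parameters and causal effects. Section 6 discusses what remains open.

## 2 Model and Prior Formulation

We review the causal notation in Section 2.1, describe the linking variables in Section 2.2, and combine the two in Section 2.3. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

### 2.1 Background and Notation for Causal Inference

File A holds outcomes $y_i$, for $i\le n_A$. File B holds $v_j=(x_j,w_j)$, for $j\le n_B$, where $x_j$ are covariates and $w_j\in\{0,1\}$ is the treatment. Each $v_j$ has law $Q$. An individual in both files has outcome density $f_1(y\mid v)$, and an individual in File A only has outcome density $f_2(y)$.

We assume stable unit treatment values and strong ignorability, with propensity score $e(x)\in[\eta,1-\eta]$ for some $\eta>0$. Put
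$$\psi(v)=\frac{w}{e(x)}-\frac{1-w}{1-e(x)}.$$
Then $E\psi=0$. The average treatment effect in the population common to both files is $\tau=E\{y(1)-y(0)\}=E(y\psi)$. Following Guha et al. (2020), we write ATEL for the average of $y(1)-y(0)$ over the individuals who actually appear in both files.

### 2.2 Background and Notation for Probabilistic Record Linkage

The numbers of individuals in both files, in File A only, and in File B only are independent Poisson variables with means $n\nu_0$, $n\nu_A$ and $n\nu_B$. The rates $\nu=(\nu_0,\nu_A,\nu_B)$ are fixed and positive, with sum $\nu_+$. Individuals are independent, and each file is listed in random order. Let $M$ be the set of true links $(i,j)$, and let $K=|M|$.

Records carry identifiers $s_i^A$ and $s_j^B$, and each pair carries a comparison $\gamma_{ij}$. These linking variables are independent of the study variables and are generated as follows.

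- For a link, $(s^A,s^B,\gamma)$ has law $m$.
- Identifiers of unlinked records are drawn from the marginals $m_A$ and $m_B$ of $m$.
- Comparisons of non-links are drawn independently from a law $u_0$.

A non-link therefore has law $u=m_A\otimes m_B\otimes u_0$. We assume that $L=dm/du$ exists, so that
$$E_u(L\mid s^A)=E_u(L\mid s^B)=1. \tag{1}$$
The laws $m$ and $u$ may depend on $n$ in any way.

Constant identifiers give the model of Fellegi and Sunter (1969) used by Guha et al. (2020). Constant $\gamma$ gives record-level models such as that of Copas and Hilton (1990), in which comparisons that share a record are dependent.

### 2.3 Hierarchical Model for Causal Inference and Record Linkage

Let $D$ denote the observed data. Apart from a factor that involves only $D$, $Q$ and $u$, the density of $(D,M)$ is
$$e^{-n\nu_+}(n\nu_0)^K(n\nu_A)^{n_A-K}(n\nu_B)^{n_B-K}\prod_{(i,j)\in M}f_1(y_i\mid v_j)L_{ij}\prod_{i\text{ unlinked}}f_2(y_i).$$
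Give $\nu$ the improper prior density $\nu_0^{\alpha-1}\nu_B^{\beta-1}$, with $\alpha,\beta>0$. Integrating out $\nu$ leaves a weight proportional to $(n_A-K)!\,\Gamma(K+\alpha)\Gamma(n_B-K+\beta)$ on each matching. This is exactly the prior of Sadinle (2017) adopted by Guha et al. (2020). Hence, the posterior for $M$ and the remaining parameters has the same form as theirs.

Given all the parameters, and with $\rho=\nu_0/(\nu_A\nu_B)$,
$$P(M\mid D)\propto\prod_{(i,j)\in M}\omega_{ij},\qquad \omega_{ij}=\frac{\rho}{n}\,\frac{f_1(y_i\mid v_j)}{f_2(y_i)}\,L_{ij}. \tag{2}$$
Removing the pair $(i,j)$ from a matching shows that
$$P\{(i,j)\in M\mid D\}=\omega_{ij}\,P(i\text{ and }j\text{ are both unlinked}\mid D). \tag{3}$$

In Sections 4 and 5, we assume that for some constant $\kappa$,
$$\int f_1(y\mid v)\,Q(dv)\le\kappa f_2(y). \tag{4}$$
In words, no outcome value makes a record nearly certain to have a link. The condition holds with $\kappa=1$ when linked and unlinked outcomes have the same marginal law. It is weaker than the boundedness of $f_1/f_2$ assumed in Theorem 2.1 of Guha et al. (2020).

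We use the Mecke formula without further comment (Last and Penrose, 2017). It says that the expectation of a sum over $k$-tuples of distinct individuals equals $(n\nu_+)^k$ times the expected summand for $k$ independent individuals added to the population.

## 3 The Effective Sample Size

Put $\phi=L/(L+n)$, so that $N=nE_m\phi$. Jensen's inequality gives $N\ge n/(n+1)\ge1/2$. Since $E_m\phi^2=E_u(L\phi^2)$, we also have
$$nE_m\phi^2+n^2E_u\phi^2=N. \tag{5}$$

**Theorem 3.1.** *Suppose that $\nu$, $Q$, $m$ and $u$ are known, and that $f_1$ and $f_2$ range over all laws on $[0,1]$. There are constants $c,C>0$, depending only on $\nu$ and $\eta$, such that for all $n\ge1$ and all $(m,u)$,*
$$\frac cN\le\inf_{\hat\tau}\sup_{f_1,f_2}E(\hat\tau-\tau)^2\le\frac CN .$$
*With $\bar y$ the average outcome in File A, the upper bound is attained by*
$$\hat\tau=\frac1{\nu_0N}\sum_{i,j}(y_i-\bar y)\,\psi(v_j)\,\phi_{ij}.$$

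**Proof.** *Upper bound.* Let $\mu$ be the expected outcome of a record in File A, and set $\bar y=0$ if the file is empty. Write
$$\nu_0N\hat\tau=U_1+U_2-(\bar y-\mu)U_3 .$$
Here $U_1$ and $U_2$ are the sums of $(y_i-\mu)\psi(v_j)\phi_{ij}$ over links and non-links, and $U_3=\sum_j\psi(v_j)d_j$ with $d_j=\sum_i\phi_{ij}$.

The sum $U_1$ is compound Poisson, with mean $\nu_0N\tau$ and variance at most $CnE_m\phi^2$.

The sum $U_2$ runs over ordered pairs of distinct individuals, taking the File A record of the first and the File B record of the second. A term is zero if either record is absent. Each term has conditional mean zero given either individual, because $\psi$ and $y-\mu$ are centered and independent of the linking variables. Two terms are therefore uncorrelated unless they involve the same two individuals. This gives $EU_2^2\le Cn^2E_u\phi^2$.

By (1) and $\phi\le L/n$, each $d_j$ is at most one plus a compound Poisson sum with terms in $[0,1]$ and bounded mean. Its moments are thus bounded. Conditioning on the linking variables gives $EU_3^4\le CE(\sum_jd_j^2)^2\le Cn^2$. Also, $E(\bar y-\mu)^4\le Cn^{-2}$. Hence, $E\{(\bar y-\mu)U_3\}^2\le C$. By (5) and $N\ge1/2$, the three contributions total at most $CN$, which proves the upper bound.

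*Lower bound.* Take binary outcomes with $f_2(1)=1/2$ and $f_1(1\mid v)=1/2+t\psi(v)$, for $|t|\le\eta/4$. Then $\tau=tE\psi^2$, and $E\psi^2\ge4$.

The derivative of $f_1$ in $t$ is $\dot f=(2y-1)\psi(v)$. The score for $t$ is
$$S=\sum_{i,j}(\dot f/f_1)_{ij}\,P\{(i,j)\in M\mid D\}.$$
Split each term using $1=\phi_{ij}+(1-\phi_{ij})$, and apply (3) to the second part. Since $L(1-\phi)/n=\phi$, we obtain $S=E(T_1+T_2\mid D)$, where
$$T_1=\sum_{(i,j)\in M}\Big(\frac{\dot f}{f_1}\Big)_{ij}\phi_{ij},\qquad T_2=2\rho\sum_{i,j\text{ both unlinked}}(2y_i-1)\psi(v_j)\phi_{ij}.$$
Given $M$ and the linking variables, the terms within each sum are centered and uncorrelated. By (5), the Fisher information satisfies
$$ES^2\le C(nE_m\phi^2+n^2E_u\phi^2)=CN,$$
uniformly in $t$.

Choose a smooth prior on $[-\eta/4,\eta/4]$ that vanishes at the endpoints and has finite Fisher information $J$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk for $t$ below by $1/(CN+J)$. This is at least $c/N$. ∎

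Theorem 3.1 shows that two files are worth $N$ perfectly linked records, where $N$ is within a factor of two of $E_m\min(L,n)$.

For example, take $F$ independent binary fields, each agreeing with fixed probabilities $0<p_u<p_m<1$ for non-links and links. Uniformly consistent estimation is possible if and only if $F\to\infty$. When $F=o(\log n)$ and $f_1/f_2$ is bounded, (3) shows that no pair has posterior probability above $n^{-1+o(1)}$. The effect can then be estimated although no link can be found. By the central limit theorem for $\log L$, the root-$n$ rate holds if and only if $F\cdot\mathrm{KL}\ge\log n-O(\sqrt{\log n})$, where $\mathrm{KL}$ is the Kullback–Leibler divergence of one field's link law from its non-link law.

## 4 Posterior Distribution of the Links

In this section, the parameters are held at their true values. Draw $M'$ from (2), independently of $M$ given $D$. The two matchings are then conditionally independent and identically distributed. Viewed as a graph on the records, their symmetric difference $M\triangle M'$ splits into alternating paths and cycles. We call these *components*, and we let $\ell_{\max}$ be the largest number of edges in a component.

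**Lemma 4.1.** *For all $\delta,p>0$, we have $P(\ell_{\max}>n^\delta)=O(n^{-p})$. The same holds if one independent individual is added to the population and $M'$ is drawn from (2) on the enlarged files.*

**Proof.** Put $R=n^\delta$. Call a non-link *heavy* if $\omega_{ij}>R$ and *light* otherwise. By (1) and (4), the expected weight between a given File A record and the File B record of an independent individual is at most $\rho\kappa/n$. This has two consequences.

First, let $d(i)$ be the total light weight at the File A record $i$. Given that record, $d(i)$ is a compound Poisson sum with terms in $[0,R]$ and bounded mean. Hence, $Ee^{d(i)/R}\le C$. Except with probability $O(ne^{-R})$, we therefore have $\max_id(i)\le R^2$.

Second, define a *chain* of length $k$ to be a sequence of distinct individuals $l_0,\dots,l_k$ in which, for each $q$, the File A record of $l_{q-1}$ and the File B record of $l_q$ form a heavy pair. Integrate out $l_k,\dots,l_1$ in turn, using Markov's inequality each time. The expected number of chains is at most $n\nu_+(\nu_+\rho\kappa/R)^k$. For a fixed $k\ge(p+1)/\delta$, there is no chain of length $k$ except with probability $O(n^{-p})$.

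Now fix $(D,M)$ outside these two exceptional events. From a File A record, walk alternately along edges of $M'\setminus M$ and $M\setminus M'$. Stop when no edge is available or the walk returns to its start.

Given the edges traversed so far, the rest of $M'$ has law (2) on the records not covered by the traversed $M'$ edges. Apply (3) to that law at the current File A record $i$. The probability of taking a light edge is at most $d(i)\le R^2$ times the probability that $i$ is unlinked in $M'$, and in the latter case the walk stops. The next step that is not heavy is therefore light with probability at most $R^2/(1+R^2)$. It follows that the walk uses more than $R^3$ light edges with probability at most $e^{-R/2}$.

A run of $k+1$ consecutive heavy steps would contain a chain of length $k$, so no such run occurs. Every component is covered by one of these walks, apart from at most one edge. A union bound over starting records gives $P(\ell_{\max}>CR^3)=O(n^{-p})$. Since $\delta$ is arbitrary, the first claim follows.

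Adding an individual multiplies the law of the population by the density $(\text{number of individuals})/(n\nu_+)$. This density has a bounded second moment, so the second claim follows from the Cauchy–Schwarz inequality. ∎

We next consider sums over the true links,
$$T_n=n^{-1/2}\sum_{(i,j)\in M}g_{ij},\qquad V_n=E\,\mathrm{Cov}(T_n\mid D). \tag{6}$$
Here $g_{ij}\in\mathbb R^d$ is a function of the study and linking variables of the pair. It may also depend on an unobserved mark, such as a missing potential outcome, drawn independently for each link given those variables. The function may depend on $n$. We call $T_n$ a *link sum* if $|g|^2$ is uniformly integrable under the law of a true link.

**Theorem 4.2.** *For every link sum and every sequence of laws $(m,u)$, the bounded Lipschitz distance between $\mathcal N(0,V_n)$ and the conditional law of $T_n-E(T_n\mid D)$ given $D$ tends to zero in probability.*

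**Proof.** *Step 1: Reductions.* By the Cramér–Wold device, we may take $d=1$. Truncating $g$ at level $B$ changes $T_n-E(T_n\mid D)$ by at most $\{\nu_0Eg^21(|g|>B)\}^{1/2}$ in $L^2$. We may therefore assume that $g$ is bounded.

If there are marks, write $g=\bar g+\epsilon$, where $\bar g$ is the mean over the mark. Given $(D,M)$, the sum of the $\epsilon_{ij}/\sqrt n$ has independent, centered, uniformly small terms and variance $\nu_0E\epsilon^2+o_P(1)$. It contributes an asymptotically independent normal term, with exactly the variance that the marks add to $V_n$. Thus, we may assume that there are no marks and $|g|\le B$. Passing to a subsequence, we also assume $V_n\to\sigma^2$.

*Step 2: Exchanging components.* For a component $\mathcal C$, put
$$g(\mathcal C)=\sum_{\mathcal C\cap M}g_{ij}-\sum_{\mathcal C\cap M'}g_{ij},\qquad G=\sum_{\mathcal C}g(\mathcal C)^2 .$$
Condition on $D$, $M\cap M'$ and $M\triangle M'$. Exchanging the two matchings along a component preserves the product of their weights. Hence, independent fair coins decide which alternate edges of each component belong to $M$. It follows that
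$$\big|E(e^{itT_n}\mid D)\big|^2=E\Big\{\prod_{\mathcal C}\cos\frac{t\,g(\mathcal C)}{\sqrt n}\,\Big|\,D\Big\},\qquad E(G\mid D)=2n\,\mathrm{Var}(T_n\mid D). \tag{7}$$

The same coins give a variance bound. Suppose that a function $a(M)$ changes by at most $\lambda$ when one edge is added or removed. Then flipping the coin of $\mathcal C$ changes it by at most $\lambda|\mathcal C|$. The variables $a(M)$ and $a(M')$ have the same mean over the coins. The Efron–Stein inequality (Boucheron et al., 2013) therefore gives
$$\mathrm{Var}\{a(M)\mid D\}=\tfrac12E[\{a(M)-a(M')\}^2\mid D]\le\tfrac12\lambda^2E\Big(\sum_{\mathcal C}|\mathcal C|^2\,\Big|\,D\Big). \tag{8}$$

*Step 3: Concentration of $G$.* Take $\delta=1/10$. Let $H(M,M')$ be the sum of $g(\mathcal C)^2$ over components with at most $n^\delta$ edges. By Lemma 4.1, $E|G-H|\to0$.

Adding or removing one edge of either matching replaces at most two components by at most two others. It changes $H$ by at most $\lambda=2B^2n^{2\delta}$. Apply (8) to each argument of $H$, and use $\sum|\mathcal C|^2\le(n_A+n_B)\ell_{\max}$. We obtain
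$$E\,\mathrm{Var}(H\mid D)=O(n^{1+5\delta}).$$

It remains to bound the variance of $\Phi=E(H\mid D)$. Let $\Phi^+$ be its value after one independent individual is added. Then
$$\mathrm{Var}\,\Phi\le2n\nu_+E(\Phi^+-\Phi)^2. \tag{9}$$
To see this, condition on the number $X$ of individuals. Let the $k$th independent coordinate consist of individual $k$ and its comparisons with earlier individuals. Deleting individual $k$ gives a function that does not depend on this coordinate. By the Efron–Stein inequality and the Mecke formula, $E\,\mathrm{Var}(\Phi\mid X)\le n\nu_+E(\Phi^+-\Phi)^2$. The Poisson inequality $\mathrm{Var}\,a(X)\le n\nu_+E\{a(X+1)-a(X)\}^2$ gives the same bound for $\mathrm{Var}\,E(\Phi\mid X)$. This proves (9).

We now couple the posteriors before and after the addition. Let $M$ be the true matching of the original files, and draw $\tilde M$ from (2) on the enlarged files. Condition on the enlarged data and on which records were added. Then $M$ and $\tilde M$ are independent and follow the two posteriors.

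Let $\mathcal A$ be the set of edges in those components of $M\triangle\tilde M$ that meet an added record. Exchanging $M$ and $\tilde M$ outside $\mathcal A$ is a weight-preserving involution on such pairs of matchings. Hence, $M\triangle\mathcal A$ has the same law as $\tilde M$. Moreover, $|\mathcal A|\le\ell_{\max}^+ +1$, where $\ell^+_{\max}$ compares $\tilde M$ with the true matching of the enlarged files. Using this coupling in each argument of $H$, and then Lemma 4.1, gives
$$E(\Phi^+-\Phi)^2\le4\lambda^2E(\ell_{\max}^++1)^2=O(n^{6\delta}).$$
Thus, $\mathrm{Var}\,H=O(n^{1+6\delta})=o(n^2)$. Since $EG=2nV_n$, we conclude that $G/n\to2\sigma^2$ in $L^1$.

*Step 4: Normality.* By Lemma 4.1, $\max_{\mathcal C}|g(\mathcal C)|/\sqrt n\to0$ in probability. Step 3 and (7) now give
$$|E(e^{itT_n}\mid D)|^2\to e^{-t^2\sigma^2},\qquad\mathrm{Var}(T_n\mid D)\to\sigma^2$$
in probability. Pass to a subsequence along which these limits hold almost surely for all rational $t$.

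The centered conditional laws have bounded variance. They are therefore tight, and every limit law has mean zero. If $Y$ and $Y'$ are independent draws from a limit law, then $Y-Y'$ is $\mathcal N(0,2\sigma^2)$. Cramér's (1936) theorem states that independent variables with a normal sum are themselves normal. Hence, $Y$ is $\mathcal N(0,\sigma^2)$. ∎

Theorem 4.2 says that the uncertainty about the links acts on any link sum as normal noise with a nonrandom covariance. Nothing in the proof requires the links to be recoverable.

## 5 Posterior Distribution of Parameters and Causal Effects

We first derive the local form of the likelihood in Section 5.1, and then turn to the posterior in Section 5.2. A sequence is *asymptotically* $\mathcal N(0,J_n)$ if its bounded Lipschitz distance from that law tends to zero.

### 5.1 Local Asymptotic Normality

The complete data consist of $D$, $M$ and any marks. Consider alternative laws indexed by $h\in\mathbb R^d$, with the truth at $h=0$. Let $\Lambda_n(h)$ and $Z_n(h)$ be the likelihood ratios for the complete and observed data.

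**Theorem 5.1.** *Suppose that, for every $h$,*
$$\log\Lambda_n(h)=h'\Delta_n-\tfrac12h'J_nh+o_P(1).$$
*Assume that $J_n$ is bounded, that $\Delta_n$ is asymptotically $\mathcal N(0,J_n)$, and that $\Delta_n$ is an integrable function of $D$ plus a link sum $T_n$. Put $S_n=E(\Delta_n\mid D)$ and $I_n=J_n-V_n$, with $V_n$ as in (6). Then $S_n$ is asymptotically $\mathcal N(0,I_n)$, and*
$$\log Z_n(h)=h'S_n-\tfrac12h'I_nh+o_P(1).$$

**Proof.** Pass to a subsequence along which all the covariance matrices converge. By Theorem 4.2,
$$Ee^{ih'\Delta_n}=e^{-h'V_nh/2}\,Ee^{ih'S_n}+o(1),$$
which gives the limit law of $S_n$.

The variable $\Lambda_n(h)$ has mean at most one, and its limit law is lognormal with mean one. It is therefore uniformly integrable, and the singular part of the alternative law has mass tending to zero. Consequently, $Z_n(h)-E\{\Lambda_n(h)\mid D\}\to0$ in $L^1$.

For later use, let $W$ be any scalar link sum. Put $\tilde W=W-E(W\mid D)$, $c_n=E\,\mathrm{Cov}(\Delta_n,W\mid D)$ and $\sigma_n^2=E\,\mathrm{Var}(W\mid D)$. Truncate $\Lambda_n(h)$ at a level $A$, apply Theorem 4.2 to $(T_n,W)$, and let $A\to\infty$. Uniform integrability and the tightness of $S_n$ justify the last step. We obtain
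$$E\{\Lambda_n(h)e^{it\tilde W}\mid D\}=\exp\big(h'S_n-\tfrac12h'I_nh+it\,c_n'h-\tfrac12t^2\sigma_n^2\big)+o_P(1). \tag{10}$$
Setting $t=0$ completes the proof. ∎

The hypothesis holds for every finite-dimensional submodel for $(\nu,Q,f_1,f_2)$ that is differentiable in quadratic mean. Indeed, the complete data form a Poisson sample, to which the usual expansion applies (van der Vaart, 1998, Theorem 7.2). A sum of scores over unlinked records equals the sum over the whole file minus the sum over links. Condition (4) makes the score of $f_2$ square integrable for links.

When $\Delta_n$ is the complete-data score, $I_n$ is the Fisher information in $D$, as in Louis (1982). By Step 2 above, the information lost through imperfect linkage is, in the absence of marks,
$$V_n=\frac1{2n}E\sum_{\mathcal C}g(\mathcal C)g(\mathcal C)'.$$

### 5.2 The Bernstein–von Mises Theorem

Let $f_1$ and $f_2$ have finite-dimensional parameters $\theta_c$ and $\theta_d$, ranging over open sets. A star denotes a true value. We make the following assumptions.

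1. *Regularity.* The laws $f_1\,dy\,dQ$ and $f_2\,dy$ are differentiable in quadratic mean at the truth, and (4) holds there.

2. *Identifiability.* There are bounded vector-valued functions $k_1(y,v)$ and $k_2(y)$ such that, for all $\theta_c$ and $\theta_d$,
$$\Big|\iint k_1(f_1-f_1^*)\,dy\,dQ\Big|\ge c\min(|\theta_c-\theta_c^*|,1),\qquad\Big|\int k_2(f_2-f_2^*)\,dy\Big|\ge c\min(|\theta_d-\theta_d^*|,1).$$

3. *Prior.* The rates have the prior of Section 2.3. Independently, $(\theta_c,\theta_d)$ has a proper prior whose density is continuous and positive at the truth.

4. *Linking variables.* One of the following holds.
   - (a) The laws $m$ and $u$ are known, and $\liminf N/n>0$.
   - (b) The Fellegi–Sunter model holds with a fixed number $F$ of conditionally independent binary fields. The agreement probabilities $\theta_{f,m}$ and $\theta_{f,u}$ have independent uniform priors. Each $\theta^*_{f,m}\in(0,1)$ is fixed. Each $\theta^*_{f,u}$ may depend on $n$, is bounded away from one, and satisfies $n\theta^*_{f,u}\to\infty$ and $n\prod_{f'\ne f}\theta^*_{f',u}=O(1)$.

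By Theorem 3.1, the condition in (a) is exactly the one that permits nonparametric root-$n$ estimation. In (b), no single field identifies an individual, but any $F-1$ fields leave a bounded expected number of false candidates. Four fields with $\theta^*_{f,u}=n^{-1/3}$ are an example. A positive fraction of the links then disagree on at least two fields and have posterior probability tending to zero.

Assumptions 1–3 cover the normal linear and spline models of Guha et al. (2020), with their priors, when the propensity score is treated as a fixed function. To check this, let $f_1=\mathcal N\{\beta'b(v),\sigma^2\}$, where $b$ is bounded and $Ebb'$ is nonsingular. Let $f_2=\mathcal N(\mu_1,\sigma_1^2)$. Condition (4) holds if $\sigma^*<\sigma_1^*$.

For Assumption 2, take $k_1=(b(v)\arctan z,\,e^{-z^2})$ with $z=y-\beta^{*\prime}b(v)$. The mean of $k_1$ has a nonsingular derivative at the truth. Suppose that this mean approaches its true value along a sequence of parameters. The last coordinate keeps $\sigma$ bounded. The other coordinates force $\beta\to\beta^*$, because the mean of $\arctan z$ given $v$ is odd and increasing in $(\beta-\beta^*)'b(v)$. The last coordinate then forces $\sigma\to\sigma^*$. The same argument with $b=1$ gives $k_2$.

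Let $\theta$ collect $\nu$, $\theta_c$, $\theta_d$ and, in case (b), $\theta_m$. The local parameter $h\in\mathbb R^d$ consists of $\sqrt n(\theta-\theta^*)$ and, in case (b), the coordinates $n(\theta_{f,u}-\theta^*_{f,u})/\sqrt{\theta^*_{f,u}}$. Let $S_n$ and $I_n$ be the observed-data score and Fisher information for $h$.

**Theorem 5.2.** *Under Assumptions 1–4, the matrices $I_n$ and $I_n^{-1}$ are bounded for large $n$, the score $S_n$ is asymptotically $\mathcal N(0,I_n)$, and the posterior $\Pi$ satisfies*
$$\big\|\Pi(h\in\cdot\mid D)-\mathcal N(I_n^{-1}S_n,\,I_n^{-1})\big\|_{TV}\to0$$
*in probability under the true parameter.*

**Proof.** *Step 1: Local expansion.* We check the hypothesis of Theorem 5.1. The coordinates $\nu$, $\theta_c$ and $\theta_d$ were treated in Section 5.1. The score for $\theta_m$ is a bounded link sum. The score for the local coordinate of $\theta_{f,u}$ is
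$$\sum_{(i,j)\notin M}\frac{\gamma_{f,ij}-\theta^*_{f,u}}{n\sqrt{\theta^*_{f,u}}\,(1-\theta^*_{f,u})}.$$
Given $M$, this is a Bernoulli score, independent of the other scores. The usual expansion holds because $n^2\theta^*_{f,u}\to\infty$. The score equals the sum over all pairs minus a link sum with $|g|=O(\varepsilon_n)$, where $\varepsilon_n=\max_f(n\theta^*_{f,u})^{-1/2}\to0$. Thus, Theorem 5.1 applies.

*Step 2: Tests.* Put $r_1=\sqrt n\min(|\theta-\theta^*|,1)$. Let $r_2$ be the largest absolute local coordinate of $\theta_u$, and set $r=\max(r_1,r_2)$. In case (a), set $r_2=\varepsilon_n=0$. For any $\varepsilon>0$, we construct events $E_n$ of true probability at least $1-\varepsilon$ such that, for every $p$ and all large $n$,
$$P_h(E_n)\le C_pr^{-p}\ \ \text{if }\nu_+\le6\nu_+^*,\qquad P_h(E_n)\le e^{-cn\nu_+}\ \ \text{otherwise}. \tag{11}$$

Let $k$ range over the constant 1 and the coordinates of $k_1$ and $k_2$, and put $\bar k(y)=\int k(y,v)\,Q(dv)$. In case (a), let $\varphi=L/(L+n)$. In case (b), let $\varphi$ range over the indicators of the $F+1$ comparison patterns with at most one disagreement. Let $U$ be the vector of all the statistics
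$$n_B,\qquad\sum_i\bar k(y_i),\qquad\sum_{i,j}k(y_i,v_j)\varphi_{ij}.$$
In case (b), also put $b_f=n\sqrt{\theta^*_{f,u}}$ and
$$G_f=\sum_{i,j}(\gamma_{f,ij}-\theta^*_{f,u})-n\nu_0^*(\theta^*_{f,m}-\theta^*_{f,u}).$$
Let $E_n$ be the event that $|U-E^*U|\le A\sqrt n$ and $|G_f|\le Ab_f$ for all $f$. The moment bounds below show that its true probability exceeds $1-\varepsilon$ when $A$ is large. On $E_n$, there are at most $3n\nu_+^*$ individuals for large $n$. A Poisson tail bound gives the second part of (11). From now on, assume $\nu_+\le6\nu_+^*$.

*Suppose that $r_2\le r_1$.* The relative changes in $\theta_{f,u}$ and $1-\theta_{f,u}$ are $O(\varepsilon_nr_1/\sqrt n)$. Thus, in both cases, $\varphi$ has conditional mean $O(1/n)$ for a non-link, given either record.

Split the population into $n$ independent Poisson batches, assigning each comparison between batches to the later one. Deleting a batch changes $U$ by an amount with bounded moments of all orders. The martingale differences from revealing the batches in turn therefore have bounded moments. Burkholder's inequality gives $\|U-E_hU\|_p\le C_p\sqrt n$.

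The means of the three kinds of statistic, divided by $n$, are
$$\nu_0+\nu_B,\qquad a(k)=\nu_0\iint\bar kf_1\,dy\,dQ+\nu_A\int\bar kf_2\,dy,$$
$$nE_u\varphi\cdot(\nu_0+\nu_B)\,a(k)+\nu_0E_m\varphi\iint kf_1\,dy\,dQ .$$
Put $\zeta=|E_hU-E^*U|/n+\varepsilon_nr_1/\sqrt n$. We claim that $r_1/\sqrt n\le C\zeta$, and we may assume that $\zeta$ is small.

The quantities $\nu_0+\nu_B$, $a(k)$ and $nE_u\varphi$ are bounded and lie within $O(\zeta)$ of their true values. Hence, $\nu_0E_m\varphi\iint kf_1$ is also within $O(\zeta)$ of its true value. We now recover each parameter in turn, to within $O(\zeta)$.

- Taking $k=1$ gives $\nu_0$ in case (a), since $E_m\varphi=N/n$ is bounded below. In case (b), it gives $\theta_m$ and $\nu_0$, since the ratio of the probability of disagreement only on field $f$ to that of full agreement is $(1-\theta_{f,m})/\theta_{f,m}$.
- We then obtain $\iint kf_1$ for every $k$, and hence $\theta_c$ by Assumption 2.
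- The values of $\nu_0+\nu_B$ and $a(1)$ give $\nu_B$ and $\nu_A$.
- Finally, $a(k_2)$ gives $\int k_2f_2$, and hence $\theta_d$.

This proves the claim. Since $\varepsilon_n\to0$, it follows that $|E_hU-E^*U|\ge c\sqrt n\,r_1$. Markov's inequality gives (11).

*Suppose that $r_2>r_1$.* We may assume $r_2\ge1$. Choose a field $f$ that attains $r_2$, and put $\delta=\theta_{f,u}-\theta^*_{f,u}$, so that $n^2|\delta|=r_2b_f$. Conditioning on $(n_A,n_B,K)$ gives
$$G_f=(n_An_B-K)\delta+O(\sqrt n\,r_1)+\xi .$$
Here $\xi$ is a centered sum of conditionally independent Bernoulli variables, plus a bounded multiple of $K-n\nu_0$. By Rosenthal's inequality,
$$\|\xi\|_p\le C_p(\sqrt n+n\sqrt{\theta_{f,u}})\le C_pb_f\sqrt{r_2}.$$
At the truth, the same calculation gives $\|G_f\|_2\le Cb_f$.

On $E_n$, we have $n_An_B-K\ge cn^2$. Also, $\sqrt n\,r_1\le\varepsilon_nb_fr_2$. For large $r_2$, the event $E_n$ therefore forces $|\xi|\ge cb_fr_2$. This has probability at most $C_pr_2^{-p/2}$. Since $p$ is arbitrary, (11) follows.

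*Step 3: The posterior.* The matrix $I_n$ is bounded because $I_n\le J_n$. Suppose that a subsequential limit $I$ satisfies $Ih=0$ with $h\ne0$. Then $Z_n(th)\to1$ in probability for every $t$, so the law at $th$ approaches the true law in total variation. For large $t$, this contradicts (11). Hence, $I_n^{-1}$ is bounded.

Let $\pi_n(h)$ be the prior density, scaled so that $\pi_n(0)=1$. For any $H>0$,
$$E^*\Big\{1_{E_n}\int_{|h|>H}Z_n(h)\pi_n(h)\,dh\Big\}\le\int_{|h|>H}P_h(E_n)\pi_n(h)\,dh. \tag{12}$$
Fix a small neighborhood of $\theta^*$. Within it, $\pi_n$ is bounded and $r$ is comparable to $|h|$, so its contribution to (12) is $O(H^{d-p})$ for $p>d$. Outside it, $r\ge c\sqrt n$. The prior has finite mass on $\{\nu_+\le6\nu_+^*\}$ and polynomially growing mass beyond, and the Jacobian of the map to $h$ is polynomial in $n$. By (11), this region contributes $o(1)$ when $p$ is large.

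On $\{|h|\le H\}$, we have $\pi_n\to1$ uniformly. Restrict to the event that $|S_n|$ is below a large constant. By Theorem 5.1 and uniform integrability,
$$Z_n(h)-\exp(h'S_n-\tfrac12h'I_nh)\to0$$
in $L^1$ on this event, for each $h$. Dominated convergence extends this to the integral of the absolute difference over $\{|h|\le H\}$. Combining this with (12), and letting $H\to\infty$ and $\varepsilon\to0$, shows that the unnormalized posterior density approaches the normal kernel in $L^1(dh)$, in probability. The integral of that kernel is bounded below, so normalizing completes the proof. ∎

Theorem 5.2 applies to any differentiable function of $\theta$ with nonzero gradient. Examples are a constant treatment effect, or $\tau$ for a given $Q$. Its equal-tailed credible intervals have asymptotically nominal coverage. Its posterior median is asymptotically linear in $I_n^{-1}S_n$, and so attains the bound in Hájek's convolution theorem (van der Vaart, 1998, Chapter 8). A two-stage estimator is also a function of $D$. Thus, no regular two-stage estimator can be asymptotically more precise, however it chooses or corrects the links.

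The ATEL needs a separate argument, because it depends on the unknown links and the missing potential outcomes. Guha et al. (2020) impute each missing outcome from $f_1(\cdot\mid x,1-w)$. This treats the two potential outcomes as independent given $x$.

**Corollary 5.3.** *In addition to Assumptions 1–4, suppose that the potential outcomes are independent given $x$, with finite second moments and positive conditional variances. Then equal-tailed credible intervals for the ATEL have asymptotically nominal frequentist coverage.*

**Proof.** Attach the missing potential outcome to each link as a mark. Its density is differentiable in quadratic mean, because overlap bounds the law of $(x,1-w)$ by a multiple of $Q$. Theorem 5.1 therefore applies, with $S_n$ and $I_n$ unchanged. Also, $\sqrt n(\mathrm{ATEL}-\tau^*)=W+o_P(1)$, where
$$W=\frac1{\nu_0^*\sqrt n}\sum_{(i,j)\in M}\{y_i(1)-y_i(0)-\tau^*\}.$$
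By (12) and the uniform integrability of $\Lambda_n(h)$, this error is also negligible under the posterior.

Up to $o_P(1)$, the posterior characteristic function of $\tilde W=W-E^*(W\mid D)$ is the integral of the left side of (10) against $\pi_n$, divided by the same integral at $t=0$. As in Step 3, we may restrict to bounded $h$ and substitute the right side of (10). Hence, the posterior law of $\tilde W$ is asymptotically
$$\mathcal N\big(c_n'I_n^{-1}S_n,\ \sigma_n^2+c_n'I_n^{-1}c_n\big).$$
The marks keep $\sigma_n^2$ bounded away from zero.

Under the true law, Theorem 4.2 shows that $\tilde W$ is asymptotically $\mathcal N(0,\sigma_n^2)$ and independent of $S_n$. The error $\tilde W-c_n'I_n^{-1}S_n$ is therefore asymptotically normal with mean zero and variance $\sigma_n^2+c_n'I_n^{-1}c_n$. This equals the posterior variance, which gives nominal coverage. ∎

## 6 Discussion and Future Work

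Several questions remain. Our proofs use Poisson file sizes and require each file to contain a positive fraction of unlinked records. Lemma 4.1 depends on the latter condition, so completely overlapping files need another argument. The upper bound in Theorem 3.1 takes the propensity score and the linkage model as known. Theorem 5.2 assumes a correctly specified parametric model. It concerns the exact posterior and says nothing about the mixing of a sampler. When $N\to\infty$ but $N=o(n)$, we have determined the minimax rate but not the limit of the posterior.

Guha et al. (2020) close by noting that a joint model lets outcomes influence the links, against the usual advice to keep design apart from analysis. Our results quantify this tradeoff. The weights $\phi_{ij}$ in Theorem 3.1 can be fixed before any outcome is seen, so keeping design and analysis apart costs at most a constant factor in minimax risk. An analyst who trusts the outcome model can use the joint posterior to reach the optimal constant for that model, and Theorem 5.2 shows that its intervals remain calibrated.
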